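\documentclass[aps,pra,10pt,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\GC}{\mathbf{GC}}
\newcommand{\FC}{\mathbf{FC}}
\newcommand{\HC}{\mathbf{H}}
\newcommand{\BW}{\mathbf{BW}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{The Complete Generalised Causality Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Bell experiment the no-signalling principle is complete: a correlation obeys it exactly when some generalised probabilistic theory (GPT) produces it. In the process-matrix scenario, each party interacts with the environment once and no causal order is assumed. For two parties, Naik recently found a necessary condition in this scenario, the generalised causality principle, and asked whether it is sufficient. We determine the correlations of finite-dimensional GPT processes exactly, for any number of parties and any bound on the output dimensions. They form an explicit polytope, all of which is reached with boxworld inputs and classical outputs. As the dimensions grow these polytopes converge, and for two parties their limit is Naik's polytope. The limit is not always attained. A bipartite correlation obeys the principle if and only if it is dominated by a sum of two one-way signalling correlations of opposite directions, and it is realisable if and only if the domination can be made strict. With $d$ symbols and outputs of dimension $n$, the optimal probability of winning Guess Your Neighbour's Input is $2n/[d(n+1)]$. The same polytopes describe the higher-order boxworld of Bavaresco, Baumeler, Guryanova and Budroni. We prove their conjecture that this theory reproduces the correlations of every finite-dimensional quantum process matrix.
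\end{abstract}

\maketitle

\section{Introduction}

A theory can be causal inside every laboratory without placing the laboratories in a definite order~\cite{Hardy,Switch}. Oreshkov, Costa and Brukner~\cite{OCB} made this precise with process matrices. Each party receives one system, acts on it and releases one system, and the environment is required only to return consistent probabilities. The resulting correlations can violate causal inequalities, such as those of the Guess Your Neighbour's Input (GYNI) game and its lazy variant~\cite{Branciard}. They are nevertheless restricted. Quantum processes cannot signal perfectly in both directions~\cite{BABQ,KO}, and Liu and Chiribella~\cite{LC} have bounded their violations independently of dimension.

In Bell scenarios one knows which restrictions survive when quantum theory is replaced by an arbitrary generalised probabilistic theory (GPT). Only no-signalling does, because boxworld realises every no-signalling correlation~\cite{PR,Barrett}. Processes in GPTs have been axiomatised and characterised as higher-order maps~\cite{Parity,WHH}, but less is known about the correlations they generate. Bavaresco \emph{et al.}~\cite{BBGB} built a higher-order boxworld that exceeds quantum violations yet forbids perfect two-way signalling. They conjectured that its correlations contain the quantum ones. Naik~\cite{Naik} then proved that every bipartite GPT process obeys a \emph{generalised causality principle} (GCP). He showed that it is vacuous for binary outcomes and nontrivial for three settings and three outcomes. He left open its sufficiency, its extension to more parties, and the identification of extremal points that violate causal inequalities maximally.

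This leads to the question studied here: \emph{exactly which correlations are compatible with a single interaction per party, if the local theory is arbitrary?} We give a necessary and sufficient condition for every number of parties and every bound on the output dimensions. It rests on one operation. After seeing its outcome, a party may \emph{fall silent} by discarding its output system and releasing a fixed state. The statistics of all patterns of silence must satisfy finitely many linear constraints. Our main step is the converse, which builds a process from any solution of these constraints. It follows that the GCP describes the closure of the bipartite GPT correlations, and we identify precisely which of its points are not realised. The same construction proves the conjecture of Ref.~\cite{BBGB}.

The necessary conditions draw on earlier ideas. Discarding outputs is the basis of Naik's proof. Bavaresco, Ara\'ujo, Brukner and Quintino~\cite{BABQ} had combined it with a dimension-dependent operator inequality to bound the quantum value of GYNI; see also Refs.~\cite{BBGB,Milz}. Our normalisation condition is the logical consistency of classical processes~\cite{BW}. Its alternating-sum form is familiar from process matrices~\cite{Araujo} and from the parity-erasure principle~\cite{Parity}. What we add is a formulation of these ideas, on correlations alone, that is also sufficient in each dimension.

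Section~\ref{sec:prelim} fixes the framework, Section~\ref{sec:results} contains the results, and Section~\ref{sec:disc} lists what remains open. The longer proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

We use the framework of Ref.~\cite{Naik}. There, vectors and maps are written as Hermitian operators. This is a choice of coordinates that we shall not need, but we keep the terminology.

\subsection{General probabilistic theories}

A \emph{system} consists of a finite-dimensional real vector space $V$, a linear functional $u$ on it, and a compact convex set of states $\Omega\subseteq\{u=1\}$ that spans $V$. Its \emph{dimension} is the linear dimension $\dim V$. The classical system with $n$ levels has $V=\mathbb R^n$, and its states are the probability vectors.

The following fact is the classical Minkowski--Radon bound on the asymmetry of a convex body. Matsumoto and Kimura~\cite{MK} relate this asymmetry to information storage in GPTs.

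\begin{lemma}\label{lem:centre}
A system of dimension at most $n$ has a state $c$ such that $nc-\omega\in\operatorname{Cone}(\Omega)$ for all $\omega\in\Omega$.
\end{lemma}

The states of a \emph{box}~\cite{Barrett} are all conditional distributions $\omega(z|x)$ on given finite alphabets. Its space $V$ consists of the real arrays $v(z|x)$ for which $\sum_z v(z|x)$ is independent of $x$, and $u(v)$ is this sum. We write $e_{z|x}(v)=v(z|x)$.

\subsection{Transformations among GPTs}

A linear map $\cT$ between two systems is \emph{positive} if it sends states into the cone of states. It is \emph{deterministic} if also $u\circ\cT=u$. An \emph{instrument} is a finite family of positive maps with a deterministic sum. Under the no-restriction hypothesis all instruments are allowed. We need two standard properties of boxes.

\begin{lemma}\label{lem:box}
(i) A linear functional that is nonnegative on the states of a box is a nonnegative combination of the $e_{z|x}$.
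(ii) A deterministic map from a box to a classical system is a mixture of maps of the form ``use a fixed setting $x$, obtain $z$, and output $\phi(z)$'', where $\phi$ is a function.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lemmas}.

\subsection{Multipartite process matrices in GPTs}

There are $N$ parties, labelled by $[N]=\{1,\dots,N\}$. Each has an input system and an output system.

\begin{definition}
A Hermitian process is a real multilinear function $W(\cT_1,\dots,\cT_N)$ of linear maps from the parties' inputs to their outputs. It is nonnegative when all the $\cT_i$ are positive, and it equals $1$ when all are deterministic.
\end{definition}

For $N=2$ this is Definition~1 of Ref.~\cite{Naik}. The bound $W\le1$ imposed there is automatic, because a positive map that does not increase normalisation can be completed to an instrument.

\subsection{Hermitian correlations}

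Fix finite alphabets of settings $x=(x_1,\dots,x_N)$ and outcomes $a=(a_1,\dots,a_N)$. A \emph{correlation} is a conditional distribution $p(a|x)$, and $\FC$ is the polytope of all correlations. A correlation is \emph{Hermitian} if
\begin{equation}\label{eq:born}
p(a|x)=W\big(\cT_1^{a_1|x_1},\dots,\cT_N^{a_N|x_N}\big)
\end{equation}
for some systems, some Hermitian process and some instruments $\{\cT_i^{a_i|x_i}\}_{a_i}$. We denote the set of these correlations by $\HC$.

Let $\bn=(n_1,\dots,n_N)$ be integers with $n_i\ge2$. The subset $\HC_\bn$ is obtained by requiring the $i$th output system to have dimension at most $n_i$. The input systems remain arbitrary. A subscript $n$ means that all $n_i$ equal $n$.

For two parties we write $p(ab|xy)$, with marginals $p(a|xy)$ and $p(b|xy)$. The numbers of settings are $I_A,I_B$ and the numbers of outcomes are $O_A,O_B$. The symbol $p^{A\not\prec B}$ denotes a correlation in which Bob's marginal is independent of $x$, and $p^{B\not\prec A}$ is defined symmetrically. Naik's theorem states that every bipartite Hermitian correlation has the form
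\begin{equation}\label{eq:naik}
p=p^{A\not\prec B}+p^{B\not\prec A}-p^{\mathrm{NS}},
\end{equation}
where $p^{\mathrm{NS}}$ is a no-signalling correlation. Equation~\eqref{eq:naik} is the GCP.

\section{Results}\label{sec:results}

Think of $p_K$ as the correlation that would be seen if the parties in $K$ recorded their outcomes and then fell silent.

\begin{definition}\label{def:table}
A silencing table for $p$ is a family of correlations $\{p_K\}_{K\subseteq[N]}$ with $p_\emptyset=p$ that satisfies the following conditions.
\begin{itemize}
\item[(G1)] If $i\in K$, then $\sum_{a_i}p_K(a|x)$ is independent of $x_i$.
\item[(G2)] For every $x$ and all sets $R_1,\dots,R_N$ of local outcomes,
\[
\sum_a p_{\{i\,:\,a_i\in R_i\}}(a|x)=1 .
\]
\end{itemize}
The set of correlations that have a silencing table is denoted by $\GC$.
\end{definition}

Condition (G1) says that a silent party does not signal. Condition (G2) says that probabilities remain normalised when each party uses its own outcome to decide whether to fall silent. Theorem~\ref{thm:two} will show that for two parties $\GC$ is the polytope defined by Eq.~\eqref{eq:naik}.

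If each party $i$ falls silent independently with probability $t_i$, the correlation becomes
\begin{equation}\label{eq:F}
F(a|x;t)=\sum_{K\subseteq[N]}\ \prod_{i\in K}t_i\prod_{i\notin K}(1-t_i)\;p_K(a|x).
\end{equation}
This expression is affine in each $t_i$ and makes sense for all real $t$. A bound on the output dimension turns out to mean that $t_i$ can be pushed beyond $1$ without making any probability negative.

\begin{definition}
Let $\tau_i=n_i/(n_i-1)$. The set $\GC_\bn$ consists of the correlations that have a silencing table satisfying
\begin{itemize}
\item[(G3)] $F(a|x;t)\ge0$ for all $a$, $x$ and $t\in\prod_i\{0,\tau_i\}$.
\end{itemize}
\end{definition}

Both $\GC$ and $\GC_\bn$ are projections of polytopes of tables, so they are polytopes. Since $F$ is affine in each $t_i$, (G3) gives $F\ge0$ on all of $\prod_i[0,\tau_i]$. Hence $\GC_\bn$ grows with $\bn$. We shall use two other forms of (G2).

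\begin{lemma}\label{lem:G2}
For a family of correlations $\{p_K\}$, (G2) is equivalent to each of the following:
\begin{align}
&\sum_aF\big(a|x;\theta_1(a_1),\dots,\theta_N(a_N)\big)=1&&\text{for all real functions }\theta_i,\label{eq:theta}\\
&\sum_{(a_j)_{j\notin J}}\ \sum_{K\subseteq J}(-1)^{|K|}p_K(a|x)=0&&\text{for all nonempty }J\subseteq[N].\label{eq:parity}
\end{align}
\end{lemma}

\begin{proof}
Fix $x$. The left side of Eq.~\eqref{eq:theta} is a polynomial in the variables $\theta_i(a_i)$, of degree at most one in each. Condition (G2) says that it equals $1$ whenever all the variables are $0$ or $1$. This holds exactly when the polynomial is identically $1$. Its constant term is $1$, and the coefficient of $\prod_{j\in J}\theta_j(a_j)$ is $(-1)^{|J|}$ times the left side of Eq.~\eqref{eq:parity}. No other monomials occur.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
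For every number of parties, all finite alphabets and every $\bn$,
\[
\HC_\bn=\GC_\bn .
\]
Every point of this polytope is realised by a process in which party $i$ receives a box and releases a classical system with $n_i$ levels.
\end{theorem}

The proof is in Appendix~\ref{app:main}. The process has a simple description. Party $i$ enters $x_i$ into its box and obtains the outcome $a_i$ together with a key $k_i\in[n_i]$. When the classical outputs are $o=(o_1,\dots,o_N)$, the environment supplies the joint box
\begin{equation}\label{eq:box}
P_o(a,k|x)=\frac{F(a|x;t)}{n_1\cdots n_N},\qquad
t_i=\begin{cases}0&\text{if }k_i=o_i,\\ \tau_i&\text{if }k_i\ne o_i.\end{cases}
\end{equation}
For fixed $o$, the average of $t_i$ over the key is exactly $1$. Each party therefore looks silent to the others, and $P_o$ is no-signalling. If every party returns its key as its output, then $t=0$ and the observed correlation is $p$.

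\begin{corollary}\label{cor:closure}
(i) A correlation is Hermitian if and only if it has a silencing table with $\operatorname{supp}p_L\subseteq\operatorname{supp}p_K$ whenever $L\subseteq K$.

(ii) The closure of $\HC$ is $\GC$. More precisely, let $M$ be the number of joint outcomes, let $p\in\GC$ and let $0<\eta\le1$. Then $(1-\eta)p+\eta/M$ belongs to $\HC_n$ for all $n\ge2NM/\eta$.
\end{corollary}

\begin{proof}
When all $n_i=n$, we have $(1-\tau_i)/\tau_i=-1/n$, and (G3) reads
\begin{equation}\label{eq:G3}
\sum_{L\subseteq K}(-1/n)^{|K\setminus L|}\,p_L(a|x)\ge0\qquad\text{for all }K,a,x.
\end{equation}
(i) Suppose the supports are nested. If $p_K(a|x)=0$, all terms in Eq.~\eqref{eq:G3} vanish. Otherwise the sum is positive for large $n$. Conversely, assume (G3) and take $i\notin L$. Evaluate $F$ with $t_i=\tau_i$, with $t_j=1$ for $j\in L$, and with all other $t_j=0$. This gives $np_{L\cup\{i\}}\ge p_L$, so the supports are nested.

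(ii) The family $(1-\eta)p_K+\eta/M$ is again a silencing table. For this table the left side of Eq.~\eqref{eq:G3} is at least
\[
\frac{\eta}{M}-\Big[\Big(1+\frac1n\Big)^N-1\Big]\ \ge\ \frac{\eta}{M}-\frac{2N}{n}\ \ge\ 0,
\]
where we used $N/n\le1$. Finally, $\HC\subseteq\GC$ and $\GC$ is closed.
\end{proof}

Thus every non-strict linear inequality that holds for all GPT processes follows from Definition~\ref{def:table}. For two parties the table can be replaced by two local distributions.

\begin{theorem}\label{thm:two}
Let $N=2$, and write $\GC_\infty=\GC$ and $1/\infty=0$.

(i) For $2\le n\le\infty$, a correlation $p$ lies in $\GC_n$ if and only if there are conditional distributions $\alpha(a|x)$ and $\beta(b|y)$ such that
\begin{equation}\label{eq:hall}
p(a\in R\text{ and }b\in S\,|xy)+\frac1n\,p(a\in R\text{ or }b\in S\,|xy)\ \le\ \alpha(R|x)+\beta(S|y)
\end{equation}
for all $x,y$ and all sets of outcomes $R,S$, including empty ones.

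(ii) Membership in $\GC$ is equivalent to Eq.~\eqref{eq:naik}. It is also equivalent to the existence of correlations $p^{A\not\prec B}$ and $p^{B\not\prec A}$ with
\begin{equation}\label{eq:dom}
p(ab|xy)\le p^{A\not\prec B}(ab|xy)+p^{B\not\prec A}(ab|xy)\qquad\text{for all }a,b,x,y.
\end{equation}

(iii) The correlation $p$ is Hermitian if and only if Eq.~\eqref{eq:dom} can be satisfied with all inequalities strict.
\end{theorem}

The proof is in Appendix~\ref{app:two}. If $p$ is deterministic, with $a=f(x,y)$ and $b=g(x,y)$, then Eq.~\eqref{eq:hall} reduces to
\begin{equation}\label{eq:det}
\alpha\big(f(x,y)|x\big)+\beta\big(g(x,y)|y\big)\ge1+\frac1n\qquad\text{for all }x,y.
\end{equation}
For example, the correlation $a=b=xy$ on bits satisfies this with $n=3$, $\alpha(0|0)=\beta(0|0)=1$ and $\alpha(1|1)=\beta(1|1)=2/3$. A process whose outputs are classical trits therefore wins lazy GYNI with certainty, which no quantum process can do~\cite{KO,LC}.

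In the $d$-ary GYNI game, $x$ and $y$ are independent and uniform on $\mathbb Z_d$, and the parties win if $a=y$ and $b=x$. Causal correlations win with probability at most $1/d$, since the party who acts first has to guess.

\begin{corollary}\label{cor:gyni}
For all $d,n\ge2$, the largest winning probability of the $d$-ary GYNI game over $\HC_n$ is
\[
\frac2d\cdot\frac{n}{n+1}.
\]
Over $\GC$ it is $2/d$. This value is attained at the vertex
\begin{equation}\label{eq:vertex}
b=x,\qquad a=\begin{cases}y&\text{if }y=x-1,\\ x&\text{otherwise,}\end{cases}
\end{equation}
which is not Hermitian. In particular, $\HC$ is not closed in these scenarios.
\end{corollary}

\begin{proof}
Equation~\eqref{eq:hall} with $R=\{y\}$ and $S=\{x\}$ gives
\[
(1+1/n)\,p(a=y,b=x|xy)\le\alpha(y|x)+\beta(x|y).
\]
The right side averages to $2/d$, which proves both upper bounds.

For finite $n$, put $\epsilon=1/d$ and $w=2\epsilon n/(n+1)$, so that $\epsilon\le w\le\min\{1,2\epsilon\}$. We specify a correlation by the probabilities that both parties, only Alice, only Bob, or neither guess correctly. Wrong guesses are independent and uniform among the wrong values. Take
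\begin{align*}
p&=(w,\,0,\,0,\,1-w), & p_A&=(\epsilon,\,w-\epsilon,\,0,\,1-w),\\
p_B&=(\epsilon,\,0,\,w-\epsilon,\,1-w), & p_{AB}&=(2\epsilon-w,\,w-\epsilon,\,w-\epsilon,\,1-w),
\end{align*}
where the subscript lists the silent parties. The partner of a silent party has a uniform outcome, so (G1) holds. Alice's marginal is the same in $p$ and $p_A$, Bob's is the same in $p$ and $p_B$, and $p+p_{AB}=p_A+p_B$. This is Eq.~\eqref{eq:parity}. Condition (G3) then becomes $p\le np_A$, $p\le np_B$ and $p\le np_{AB}$. These hold because $w\le n\epsilon$ and $w=n(2\epsilon-w)$.

The correlation~\eqref{eq:vertex} satisfies Eq.~\eqref{eq:det} with $n=\infty$, $\alpha(a|x)=\delta_{a,x}$ and $\beta(b|y)=\delta_{b,y+1}$. It is a vertex of $\FC$, hence of $\GC$. It wins exactly when $y\in\{x,x-1\}$, so its value $2/d$ exceeds the maximum over every $\HC_n$.
\end{proof}

For $d=3$, Eq.~\eqref{eq:vertex} is an extremal point of the kind sought in Ref.~\cite{Naik}. The corollary also shows that the order $1/n$ of the error in Corollary~\ref{cor:closure} cannot be improved in general. Next we find all bipartite scenarios in which the principle is a restriction.

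\begin{corollary}
Let $N=2$, $r=\min\{O_A,I_B\}$ and $s=\min\{O_B,I_A\}$. Then $\GC=\FC$ if and only if $(r-1)(s-1)\le1$.
\end{corollary}

\begin{proof}
The condition is equivalent to $1/r+1/s\ge1$. In a deterministic correlation, $f(x,\cdot)$ takes at most $r$ values and $g(\cdot,y)$ takes at most $s$ values. Under the condition, the uniform distributions on these values satisfy Eq.~\eqref{eq:det} with $n=\infty$. So $\GC$ contains every vertex of $\FC$.

Conversely, take a deterministic correlation with $a=y$ and $b=x$ for $x\in[s]$ and $y\in[r]$. If it lies in $\GC$, summing Eq.~\eqref{eq:det} over these settings gives $s+r\ge rs$.
\end{proof}

We now turn to particular theories. Let $\BW_\bn$ be the set of bipartite correlations generated by the boxworld processes of Ref.~\cite{BBGB} when the $i$th output box has at most $n_i$ outcomes. These are the process tensors that obey ``no signalling without system exchange''. Their definition is recalled in Appendix~\ref{app:quantum}, which contains the proof of the next theorem.

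\begin{theorem}\label{thm:quantum}
(i) For two parties, $\BW_\bn=\GC_\bn$.

(ii) Every correlation of a finite-dimensional $N$-partite quantum process matrix whose output Hilbert spaces have dimensions $h_i$ lies in $\GC_\bn$, provided $n_i\ge h_i^2$.

(iii) For two parties with binary outcomes and any numbers of settings, every such correlation lies in $\GC_4$, whatever the Hilbert-space dimensions.
\end{theorem}

Parts (i) and (ii) prove the conjecture of Ref.~\cite{BBGB}. By part (iii), when the outcomes are binary, boxworld processes with two classical output bits per party reproduce all bipartite quantum correlations and their limits. The inclusion is strict, as the correlation $a=b=xy$ shows.

Finally we examine the principle for more than two parties. In the \emph{cyclic} $d$-ary game, three parties receive independent uniform settings in $\mathbb Z_d$. They win if $a_{i+1}=x_i$ for all $i$, with indices modulo $3$.

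\begin{theorem}\label{thm:multi}
(i) If all outcomes are binary, then $\GC=\FC$ for every $N$.

(ii) For $d\ge2$, the largest winning probability of the cyclic game over $\GC$, and hence its supremum over all GPT processes, is $(3d-2)/d^2$.
\end{theorem}

The proof is in Appendix~\ref{app:multi}. In the perfect cyclic correlation, each pair of parties signals in only one direction once the third setting is fixed. All these pair marginals satisfy Eq.~\eqref{eq:naik}. Even so, for $d=3$ no process wins with probability above $7/9$.

\section{Discussion}\label{sec:disc}

Up to arbitrarily small error, the single-interaction constraint imposes two requirements on correlations: silent parties do not signal, and probabilities stay normalised when silence is chosen locally. A bound on the output dimensions adds exactly one more, namely (G3). Boxes at the inputs and classical systems at the outputs realise everything that these conditions allow. Boxworld is therefore universal for process correlations, as it is for Bell correlations. The optimal GPT value of any causal inequality is given by a linear program, with or without a dimension bound.

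Several problems remain. We have described the polytopes with auxiliary variables and have not enumerated their facets or vertices. We do not know whether, beyond two parties with binary outcomes, all quantum correlations of a fixed scenario lie in a single $\GC_n$. We have also not treated multi-round processes~\cite{HO}. There a party can store a box and query it in a later round, so the construction~\eqref{eq:box} would have to be modified.

\begin{thebibliography}{99}
\bibitem{Hardy} L.~Hardy, J. Phys. A \textbf{40}, 3081 (2007).
\bibitem{Switch} G.~Chiribella, G.~M.~D'Ariano, P.~Perinotti and B.~Valiron, Phys. Rev. A \textbf{88}, 022318 (2013).
\bibitem{OCB} O.~Oreshkov, F.~Costa and \v{C}.~Brukner, Nat. Commun. \textbf{3}, 1092 (2012).
\bibitem{Branciard} C.~Branciard, M.~Ara\'ujo, A.~Feix, F.~Costa and \v{C}.~Brukner, \emph{The simplest causal inequalities and their violation}, New J. Phys. \textbf{18}, 013008 (2016).
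\bibitem{BABQ} J.~Bavaresco, M.~Ara\'ujo, \v{C}.~Brukner and M.~T.~Quintino, \emph{Semi-device-independent certification of indefinite causal order}, Quantum \textbf{3}, 176 (2019).
\bibitem{KO} R.~Kunjwal and O.~Oreshkov, \emph{Nonclassicality in correlations without causal order}, arXiv:2307.02565.
\bibitem{LC} Z.~Liu and G.~Chiribella, \emph{Tsirelson bounds for quantum correlations with indefinite causal order}, Nat. Commun. \textbf{16}, 3314 (2025), arXiv:2403.02749.
\bibitem{PR} S.~Popescu and D.~Rohrlich, Found. Phys. \textbf{24}, 379 (1994).
\bibitem{Barrett} J.~Barrett, Phys. Rev. A \textbf{75}, 032304 (2007).
\bibitem{Parity} Z.~Liu and O.~Oreshkov, \emph{Parity erasure: a foundational principle for indefinite causal order}, arXiv preprint (2025).
\bibitem{WHH} M.~Wilson, J.~Hefford and T.~Hoffreumon, \emph{Supermaps on generalised theories}, arXiv:2602.23865; \emph{Process matrices on generalised theories}, arXiv:2610.40448.
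\bibitem{BBGB} J.~Bavaresco, \"A.~Baumeler, Y.~Guryanova and C.~Budroni, \emph{Indefinite causal order in boxworld theories}, arXiv:2411.00951.
\bibitem{Naik} S.~G.~Naik, \emph{The Generalised Causality Principle}, arXiv:2609.22998.
\bibitem{Milz} S.~Milz, J.~Bavaresco and G.~Chiribella, \emph{Resource theory of causal connection}, arXiv:2110.03233.
\bibitem{BW} \"A.~Baumeler and S.~Wolf, \emph{The space of logically consistent classical processes without causal order}, New J. Phys. \textbf{18}, 013036 (2016).
\bibitem{Araujo} M.~Ara\'ujo, C.~Branciard, F.~Costa, A.~Feix, C.~Giarmatzi and \v{C}.~Brukner, \emph{Witnessing causal nonseparability}, New J. Phys. \textbf{17}, 102001 (2015).
\bibitem{MK} K.~Matsumoto and G.~Kimura, \emph{Information storing yields a point-asymmetry of state space in general probabilistic theories}, arXiv:1802.01162.
\bibitem{HO} T.~Hoffreumon and O.~Oreshkov, \emph{The multi-round process matrix}, Quantum \textbf{5}, 384 (2021).
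\bibitem{FF} L.~R.~Ford and D.~R.~Fulkerson, Canad. J. Math. \textbf{8}, 399 (1956).
\end{thebibliography}

\appendix

\section{Proofs of Lemmas \ref{lem:centre} and \ref{lem:box}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:centre}]
Let $l=\dim V$. The case $l=1$ is trivial. For $l\ge2$, the compact convex sets
\[
C_\omega=\tfrac1l\,\omega+\tfrac{l-1}{l}\,\Omega\ \subseteq\ \Omega,\qquad\omega\in\Omega,
\]
lie in an affine space of dimension $l-1$. Any $l$ of them, $C_{\omega_1},\dots,C_{\omega_l}$, contain the point $\frac1l\sum_j\omega_j$. By Helly's theorem they all share a point $c$. Then $lc-\omega\in(l-1)\Omega$ for every $\omega$, and adding $(n-l)c$ keeps this vector in the cone.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
(i) Write the functional as $\sum_{z,x}\gamma(z,x)e_{z|x}$ and put $m_x=\min_z\gamma(z,x)$. It equals
\[
\sum_{z,x}\big[\gamma(z,x)-m_x\big]e_{z|x}+\Big(\sum_xm_x\Big)u .
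\]
The number $\sum_xm_x$ is its minimum over states, so it is nonnegative. Also $u=\sum_ze_{z|x}$ for any $x$.

(ii) By (i), the $o$th component of the map is $\sum_{z,x}\gamma_o(z,x)e_{z|x}$ with $\gamma_o\ge0$. Evaluating on the box that answers $z_x$ to each $x$ gives $\sum_x\sum_o\gamma_o(z_x,x)=1$. Varying one $z_x$ at a time shows that $\pi(x)=\sum_o\gamma_o(z,x)$ does not depend on $z$, and $\sum_x\pi(x)=1$. The map therefore chooses $x$ with probability $\pi(x)$ and applies the stochastic matrix $\gamma_o(z,x)/\pi(x)$ to $z$. Every stochastic matrix is a mixture of functions.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsection{Every correlation in $\HC_\bn$ lies in $\GC_\bn$}

Let $p$ be given by Eq.~\eqref{eq:born}. Apply Lemma~\ref{lem:centre} to the $i$th output system to obtain a state $c_i$, and put $\cD_i(v)=u(v)c_i$. Define $p_K$ by replacing $\cT_i^{a_i|x_i}$ with $\cD_i\circ\cT_i^{a_i|x_i}$ in Eq.~\eqref{eq:born} for each $i\in K$. The new maps still form instruments, so $p_K$ is a correlation.

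Condition (G1) holds because $\sum_{a_i}\cD_i\circ\cT_i^{a_i|x_i}$ is the map $v\mapsto u(v)c_i$ for every $x_i$. By multilinearity, the sum in (G2) is the value of $W$ on the deterministic maps
\[
\sum_{a_i\in R_i}\cD_i\circ\cT_i^{a_i|x_i}+\sum_{a_i\notin R_i}\cT_i^{a_i|x_i},
\]
so it equals $1$. Likewise, $F(a|x;t)$ is the value of $W$ on the maps $[t_i\cD_i+(1-t_i)\id]\circ\cT_i^{a_i|x_i}$. At $t_i=0$ the bracket is the identity. At $t_i=\tau_i$ it is
\begin{equation}\label{eq:over}
\frac{n_i\cD_i-\id}{n_i-1},
\end{equation}
which is positive by Lemma~\ref{lem:centre}. This proves (G3).

\subsection{Every correlation in $\GC_\bn$ lies in $\HC_\bn$}

Take a table satisfying (G1)--(G3). The input of party $i$ is a box with settings $x_i$ and outcomes $(a_i,k_i)$, where $k_i\in[n_i]$. Call its vector space $V_i$. The output is classical, with levels $o_i\in[n_i]$. Define $P_o$ by Eq.~\eqref{eq:box}. Its entries are nonnegative by (G3).

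\emph{Definition of the process.} The function $F$ is affine in $t_i$, and the average of $t_i$ over $k_i$ is $\tau_i(n_i-1)/n_i=1$. Hence
\[
\sum_{a_i,k_i}P_o(a,k|x)=\frac{1}{\prod_{j\ne i}n_j}\sum_{a_i}F(a|x;t)\Big|_{t_i=1}.
\]
At $t_i=1$ only the $p_K$ with $i\in K$ contribute to $F$, and their coefficients do not depend on $a$ or $x$. By (G1), the right side is independent of $x_i$.

This says that the array $P_o$ belongs to $V_i$ as a function of its $i$th group of indices, for every $i$. Hence $P_o\in V_1\otimes\dots\otimes V_N$. A linear map $\cT_i:V_i\to\mathbb R^{n_i}$ has components $\cT_{i,o_i}\in V_i^*$, so the multilinear function
\begin{equation}\label{eq:W}
W(\cT_1,\dots,\cT_N)=\sum_o\big(\cT_{1,o_1}\otimes\dots\otimes\cT_{N,o_N}\big)(P_o)
\end{equation}
is well defined.

\emph{Positivity.} If the $\cT_i$ are positive, Lemma~\ref{lem:box}(i) expresses each summand as a nonnegative combination of entries of $P_o$. Thus $W\ge0$.

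\emph{Normalisation.} By Lemma~\ref{lem:box}(ii), it suffices to treat maps in which party $i$ uses a fixed setting $x_i$ and outputs $\phi_i(a_i,k_i)$. For these maps,
\[
W(\cT_1,\dots,\cT_N)=\sum_a\frac{1}{n_1\cdots n_N}\sum_kF(a|x;t),
\]
where $t_i=0$ if $k_i=\phi_i(a_i,k_i)$ and $t_i=\tau_i$ otherwise. For fixed $a$, the value $t_i$ depends on $k$ only through $k_i$. Since $F$ is affine in each argument, we may average the arguments separately. This gives
\[
W(\cT_1,\dots,\cT_N)=\sum_aF\big(a|x;\theta_1(a_1),\dots,\theta_N(a_N)\big),\qquad
\theta_i(a_i)=\frac{\#\{k_i:\ k_i\ne\phi_i(a_i,k_i)\}}{n_i-1}.
\]
By Eq.~\eqref{eq:theta} this equals $1$. So $W$ is a Hermitian process.

\emph{The correlation.} Let $\cT_i^{a_i|x_i}$ be the map whose $o_i$th component is $e_{(a_i,o_i)|x_i}$. These maps form the instrument that enters $x_i$, records $a_i$ and returns the key. Then
\[
W\big(\cT_1^{a_1|x_1},\dots,\cT_N^{a_N|x_N}\big)=\sum_oP_o(a,o|x)=F(a|x;0)=p(a|x).
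\]
This completes the proof. \qed

\emph{Remark.} The process remains valid if the parties also share a no-signalling box $Q$ and each acts jointly on its two boxes. By Farkas' lemma, a functional that is nonnegative on all no-signalling states of two boxes is a nonnegative combination of their entries. Since $P_o\otimes Q$ has nonnegative entries, positivity follows. Normalisation follows by writing $Q$ as an affine combination of product states.

\section{Proof of Theorem \ref{thm:two}}\label{app:two}

We first treat a single pair of settings. For an array $q(ab)$, we write $q(a)$ and $q(b)$ for its marginals and $|q|$ for its total mass.

\begin{lemma}\label{lem:flow}
Let $p(ab)$ be a distribution, and let $\mu(a)$ and $\nu(b)$ be real vectors that each sum to $1$. The following are equivalent.
\begin{itemize}
\item[(a)] There are nonnegative arrays $r_A$, with marginals $p(a)$ and $\nu(b)$, and $r_B$, with marginals $\mu(a)$ and $p(b)$, such that $p\le r_A+r_B$.
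\item[(b)] $p(R\times S)\le\mu(R)+\nu(S)$ for all sets $R,S$.
\end{itemize}
\end{lemma}

\begin{proof}
Given (a), we have $p(R\times S)\le r_A(R\times S)+r_B(R\times S)\le\nu(S)+\mu(R)$.

Assume (b). Taking one of the sets empty shows that $\mu,\nu\ge0$. Build a network with a node for each pair $(a,b)$, each $a$ and each $b$. Join the source to $(a,b)$ with capacity $p(ab)$. Join $(a,b)$ to $a$ and to $b$ with infinite capacity. Join $a$ and $b$ to the sink with capacities $\mu(a)$ and $\nu(b)$.

Consider a finite cut, and let $R$ and $S$ be the sets of nodes $a$ and $b$ on its source side. Every pair on that side lies in $R\times S$. The capacity of the cut is therefore at least $1-p(R\times S)+\mu(R)+\nu(S)\ge1$. By the max-flow min-cut theorem~\cite{FF} there is a flow of value $1$. It splits $p$ as $q_A+q_B$, with $q_A,q_B\ge0$, $q_A(b)\le\nu(b)$ and $q_B(a)\le\mu(a)$. Put
\[
r_A(ab)=q_A(ab)+\frac{q_B(a)\,[\nu(b)-q_A(b)]}{|q_B|},\qquad
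r_B(ab)=q_B(ab)+\frac{[\mu(a)-q_B(a)]\,q_A(b)}{|q_A|}.
\]
If a denominator vanishes, so does the bracket above it, and we omit that fraction. Since $|q_A|+|q_B|=1$, these arrays have the required marginals. They dominate $q_A$ and $q_B$, so (a) holds.
\end{proof}

\emph{Part (i).} Put $\tau=n/(n-1)$, with $\tau=1$ for $n=\infty$. By (G1) and Eq.~\eqref{eq:parity}, correlations $p,p_A,p_B,p_{AB}$ form a table exactly when there are conditional distributions $\alpha,\beta$ such that
\begin{itemize}
\item $p_A$ has marginals $p(a|xy)$ and $\beta(b|y)$,
\item $p_B$ has marginals $\alpha(a|x)$ and $p(b|xy)$,
\item $p_{AB}=p_A+p_B-p$.
\end{itemize}
Indeed, $p_{AB}$ then has marginals $\alpha$ and $\beta$, so it is automatically no-signalling. In this situation $F=p+t_A(p_A-p)+t_B(p_B-p)$. Its values at the corners of $[0,\tau]^2$ are
\[
p,\qquad r_A=\tau p_A+(1-\tau)p,\qquad r_B=\tau p_B+(1-\tau)p,\qquad r_A+r_B-p.
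\]
If these four arrays are nonnegative, then so are $p_A$, $p_B$ and $p_{AB}$, because $\tau\ge1$.

Hence $p\in\GC_n$ exactly when there are $\alpha,\beta$ for which, at every $(x,y)$, statement (a) of Lemma~\ref{lem:flow} holds with
\[
\mu(a)=\tau\alpha(a|x)+(1-\tau)p(a|xy),\qquad\nu(b)=\tau\beta(b|y)+(1-\tau)p(b|xy).
\]
After division by $\tau$, statement (b) becomes
\[
\Big(1-\frac1n\Big)p(R\times S|xy)+\frac1n\big[p(a\in R|xy)+p(b\in S|xy)\big]\le\alpha(R|x)+\beta(S|y).
\]
By inclusion--exclusion this is Eq.~\eqref{eq:hall}.

\emph{Part (ii).} A table gives Eq.~\eqref{eq:naik}, as just shown, and Eq.~\eqref{eq:naik} implies Eq.~\eqref{eq:dom}. Given Eq.~\eqref{eq:dom}, let $\alpha_0$ be Alice's marginal in $p^{B\not\prec A}$ and let $\beta_0$ be Bob's marginal in $p^{A\not\prec B}$. Summing Eq.~\eqref{eq:dom} over $R\times S$ gives Eq.~\eqref{eq:hall} for $\alpha_0,\beta_0$ and $n=\infty$. So $p\in\GC$.

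\emph{Part (iii).} If $p$ is Hermitian, then $p\in\GC_n$ for some finite $n$. The inequality $r_A+r_B\ge p$ reads
\[
p\le\frac{n}{n+1}\,(p_A+p_B).
\]
Mixing each of $p_A$ and $p_B$ with the uniform correlation, given weight $1/(n+1)$, makes Eq.~\eqref{eq:dom} strict.

Conversely, strictness gives $p\le\lambda\,(p^{A\not\prec B}+p^{B\not\prec A})$ for some $0<\lambda<1$. Put $\alpha=\lambda\alpha_0+(1-\lambda)/O_A$ and $\beta=\lambda\beta_0+(1-\lambda)/O_B$. Unless both $R$ and $S$ are empty,
\[
\alpha(R|x)+\beta(S|y)\ge p(R\times S|xy)+\frac{1-\lambda}{\max\{O_A,O_B\}}.
\]
So Eq.~\eqref{eq:hall} holds for every integer $n\ge\max\{O_A,O_B\}/(1-\lambda)$. By Theorem~\ref{thm:main}, $p$ is Hermitian. \qed

\section{Proof of Theorem \ref{thm:quantum}}\label{app:quantum}

\emph{Part (i).} We recall the definitions of Ref.~\cite{BBGB}. Each party turns an input box, with setting $\xi$ and outcome $z$, into an output box, with setting $\zeta$ and outcome $o$. An instrument is a mixture of wirings in which $\xi$ is a function of $\zeta$, while $o$ and the recorded outcome are functions of $(\zeta,z)$. A \emph{process tensor} is a tensor whose contraction with any pair of such instruments is a probability distribution. A family of instruments, indexed by the party's setting, is \emph{nonsignalling} if its action on boxes, summed over recorded outcomes, does not depend on that setting. A process tensor obeys \emph{no signalling without system exchange} if every pair of nonsignalling families yields a no-signalling correlation.

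Let $p\in\GC_\bn$. Take output boxes with a single setting, that is, classical systems, and use the tensor $P_o(a,k|x)$ of Eq.~\eqref{eq:box}. The instruments just described are then instruments in our sense, and their contraction with this tensor is Eq.~\eqref{eq:W}. So it is a process tensor. The contraction depends on a wiring only through the linear map that the wiring induces on boxes. If one party uses a nonsignalling family, the other party's marginal is therefore independent of the first party's setting. Finally, the instruments that return the keys are wirings. Hence $p\in\BW_\bn$.

Conversely, let $p\in\BW_\bn$. Let $\cD_i$ replace the outcome $o$ of the $i$th output box by a uniformly random value, and define $p_K$ as in Appendix~\ref{app:main}. Applying a stochastic matrix to $o$, even one that depends on the recorded outcome, turns a mixture of wirings into another such mixture. So the $p_K$ are correlations and (G2) holds. Since $o$ takes at most $n_i$ values, the matrix~\eqref{eq:over} is stochastic, which gives (G3).

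For (G1), note that the silenced instruments of a party form a nonsignalling family, because they send every box to the uniform box. Any one instrument of the other party, repeated for all settings, is also a nonsignalling family. No signalling without system exchange, applied to this pair, gives (G1).

\emph{Part (ii).} A quantum process matrix defines a multilinear function that is nonnegative on completely positive maps and equals $1$ on channels. Let $\cD_i$ be the completely depolarising channel on the $i$th output. It is the uniform mixture of the conjugations by the $h_i^2$ Weyl unitaries, one of which is the identity. So the map~\eqref{eq:over} is completely positive for $n_i\ge h_i^2$. The first half of Appendix~\ref{app:main} now applies with ``completely positive'' in place of ``positive''.

\emph{Part (iii).} Liu and Chiribella~\cite{LC} determined the maximum of the lazy GYNI score
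\[
\tfrac14\big[\,p(a=1,b=1|11)+p(a=0|10)+p(b=0|01)+1\,\big]
\]
over all quantum processes and instruments of arbitrary finite dimension. It is approximately $0.8194$, and we use only that it is at most $5/6$. After relabelling, this says that
\begin{equation}\label{eq:lazy}
p(ab|xy)\le p(a|xy')+p(b|x'y)+\tfrac13
\end{equation}
for all outcomes and settings. The settings need not be distinct, since one instrument may be used under two labels.

Put $m_A(a|x)=\min_yp(a|xy)$ and $m_B(b|y)=\min_xp(b|xy)$. With a bar denoting the other outcome, define the distributions
\[
\alpha(a|x)=\tfrac12+\tfrac38\big[m_A(a|x)-m_A(\bar a|x)\big],\qquad
\beta(b|y)=\tfrac12+\tfrac38\big[m_B(b|y)-m_B(\bar b|y)\big].
\]
Fix $a,b,x,y$ and suppress these arguments. Write $w=p(ab|xy)$, $s_A=p(a|xy)$ and $s_B=p(b|xy)$. Since $m_A(\bar a|x)\le1-s_A$, and likewise for Bob,
\[
\alpha\ge\tfrac18+\tfrac38(s_A+m_A),\qquad\beta\ge\tfrac18+\tfrac38(s_B+m_B).
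\]
Also $s_A+s_B\ge2w$, and Eq.~\eqref{eq:lazy} gives $m_A+m_B\ge w-\frac13$. Therefore
\[
\alpha+\beta-w-\tfrac14(s_A+s_B-w)\ \ge\ \tfrac14+\tfrac18(s_A+s_B)+\tfrac38(m_A+m_B)-\tfrac34w\ \ge\ \tfrac18(1-w)\ \ge\ 0.
\]
This is Eq.~\eqref{eq:hall} with $n=4$, $R=\{a\}$ and $S=\{b\}$.

If $R=\{a\}$ and $S$ is empty or full, Eq.~\eqref{eq:hall} reads $\alpha\ge s_A/4$ or $\alpha\ge s_A-\frac34$, respectively. Both follow from $\alpha\ge\frac18+\frac38s_A$. The cases with the parties exchanged are the same. If each of $R$ and $S$ is empty or full, the inequality is immediate. Hence $p\in\GC_4$. \qed

\section{Proof of Theorem \ref{thm:multi}}\label{app:multi}

\emph{Part (i).} It suffices to treat a deterministic correlation $a_i=f_i(x)\in\{0,1\}$. Put $z_i=(-1)^{a_i+f_i(x)}$, so that $p=2^{-N}\prod_i(1+z_i)$. For $K\ne\emptyset$ define the correlation
\[
p_K=2^{-N}\Big[1-\prod_{i\in K}(-z_i)\Big].
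\]
Its sum over $a_i$ is constant when $i\in K$, so (G1) holds. Equation~\eqref{eq:F} gives
\[
2^NF=1+\prod_i(1-t_i)(1+z_i)-\prod_i(1-t_i-t_iz_i).
\]
Substitute $t_i=\theta_i(a_i)$ and sum over $a$. In each of the two products, the $i$th factor sums to $2-2\theta_i(f_i(x))$. The products cancel, and Eq.~\eqref{eq:theta} follows.

\emph{Part (ii), upper bound.} Put $\epsilon=1/d$. Let $E_j$ be the event $a_j=x_{j-1}$. Let $\Pr_K$ denote probability under $p_K$ with uniform settings, and put $w_K=\Pr_K[E_1E_2E_3]$. If $i\in K$, then (G1) makes $x_i$ independent of the settings and outcomes of the other two parties. Hence
\begin{equation}\label{eq:indep}
\Pr\nolimits_K[E_{i+1}]=\epsilon,\qquad\Pr\nolimits_K[E_{i+1}E_{i+2}]=\epsilon\Pr\nolimits_K[E_{i+2}]\qquad(i\in K).
\end{equation}
Equation~\eqref{eq:parity} with $J=\{1,2,3\}$ gives
\begin{equation}\label{eq:incl}
w_\emptyset=\sum_{i=1}^3\big(w_{\{i\}}-w_{\{i,i+2\}}\big)+w_{\{1,2,3\}}.
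\end{equation}
Fix $i$ and let $K=\{i,i+2\}$. Apply (G2) with $R_i$ full, $R_{i+1}$ empty and $R_{i+2}$ a singleton. It shows that $a_{i+2}$ has the same marginal in $p_{\{i\}}$ and in $p_K$. Let $s$ be the common probability of $E_{i+2}$. By Eq.~\eqref{eq:indep}, $w_{\{i\}}\le\epsilon s$. Applying Eq.~\eqref{eq:indep} to both members of $K$ gives
\[
w_K\ \ge\ \Pr\nolimits_K[E_{i+1}E_{i+2}]+\Pr\nolimits_K[E_iE_{i+1}]-\Pr\nolimits_K[E_{i+1}]\ =\ \epsilon s+\epsilon^2-\epsilon.
\]
Each difference in Eq.~\eqref{eq:incl} is therefore at most $\epsilon-\epsilon^2$. Equation~\eqref{eq:indep} also gives $w_{\{1,2,3\}}\le\epsilon^2$. So $w_\emptyset\le v$, where $v=3\epsilon-2\epsilon^2=(3d-2)/d^2$.

\emph{Part (ii), attainment.} Note that $\epsilon\le v\le1$, because $1-v=(1-\epsilon)(1-2\epsilon)$. Draw bits $c_1c_2c_3$ independently of $x$. Party $j$ outputs $x_{j-1}$ if $c_j=1$. Otherwise it outputs a uniformly random wrong value, independently of the other parties. Define $p_K$ by the following laws and their cyclic shifts.
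\begin{center}
\begin{tabular}{c|l}
$K$ & law of $c_1c_2c_3$\\ \hline
$\emptyset$ & $111$ with probability $v$, and $000$ with $1-v$\\
$\{1\}$ & $111$ with probability $\epsilon$, $101$ with $v-\epsilon$, and $001$ with $1-v$\\
$\{1,2\}$ & $c_1=1$, while $c_2$ and $c_3$ are independent with mean $\epsilon$\\
$\{1,2,3\}$ & $111$ with probability $\epsilon^2$, each of $100,010,001$ with $\epsilon-\epsilon^2$, and $000$ with $1-v$
\end{tabular}
\end{center}
For $i\in K$, the bit $c_{i+1}$ has mean $\epsilon$ and is independent of $c_{i+2}$. So $a_{i+1}$ is uniform and independent of $a_{i+2}$, whose law involves only $x_{i+1}$. This proves (G1).

For fixed $x$ the outcomes are obtained from the bits by independent local channels, so it suffices to check Eq.~\eqref{eq:parity} on the moments of the bits. By cyclic symmetry there are three cases.

For $J=\{1\}$, the mean of $c_1$ is $v$ for both $K=\emptyset$ and $K=\{1\}$.

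For $J=\{1,2\}$, the means of $(c_1,c_2,c_1c_2)$ for $K=\emptyset,\{1\},\{2\},\{1,2\}$ have the alternating sum
\[
(v,v,v)-(v,\epsilon,\epsilon)-(1,v,v)+(1,\epsilon,\epsilon)=0 .
\]

For $J=\{1,2,3\}$, symmetry leaves the moments $c_1$, $c_1c_2$ and $c_1c_2c_3$. Grouped by $|K|$, their alternating sums are
\[
v-(v+\epsilon+1)+(1+2\epsilon)-\epsilon,\qquad
v-(v+2\epsilon)+(2\epsilon+\epsilon^2)-\epsilon^2,\qquad
v-3\epsilon+3\epsilon^2-\epsilon^2 .
\]
All three vanish. The family is thus a silencing table, and $p_\emptyset$ wins with probability $v$. The statement about the supremum follows from Corollary~\ref{cor:closure}. \qed

\end{document}
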